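\documentclass[11pt]{article}
\usepackage{fullpage,booktabs,amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{The Scattering Partition Conjecture Fails for Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we consider partitions of a weighted graph into connected clusters of bounded diameter that are {\em scattering}: every shortest path of small length meets only a few clusters. Filtser conjectured that graphs excluding a fixed minor have such partitions with constant parameters. We show that the conjecture is false. It fails for planar graphs of treewidth three, although it is known to hold for treewidth two. It also fails for planar graphs in which all shortest paths are unique. In both cases, the product of the two parameters must be $\Omega(\log\log n)$. For graphs of treewidth four we prove a lower bound of $\Omega(\sqrt{\log n})$, which is polynomially related to the upper bound for arbitrary graphs.
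\end{abstract}

\section{Introduction}
In this paper, we study low diameter decompositions whose clusters are connected. The classical guarantee for such a decomposition holds on average: a fixed short path is unlikely to be cut. We ask for a guarantee that holds for all shortest paths at once, namely that none of them is spread over many clusters. Filtser~\cite{Fil} called such partitions {\em scattering}, and conjectured that they exist in every graph that excludes a fixed minor. We disprove this conjecture, already for planar graphs.

\subsection{Motivation for Scattering}
Connected clusters can be contracted, and the result is a minor of the input graph. If the partition is scattering, a shortest path of small length becomes a route with few hops in this minor. The contracted graph is then a coarse model of the metric that keeps structural properties such as planarity.

The original application is {\em Steiner point removal}, where one seeks a minor on a given set of terminals that approximately preserves their distances. Filtser showed that constant distortion follows if all induced subgraphs have scattering partitions with constant parameters. This is how the problem was solved for series-parallel graphs~\cite{HL}.

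\subsection{Scattering Partitions in Planar Graphs}
Graphs have positive edge lengths, $d(\cdot,\cdot)$ is the shortest path distance, and $n$ is the number of vertices.

\begin{definition}[Scattering Partition~\cite{Fil}]
\label{def:scat}
Let $\sigma,\tau\ge 1$ and $\Delta>0$. A partition of the vertices of $G$ into clusters is {\em $(\sigma,\tau,\Delta)$-scattering} if it satisfies the following.
\begin{description}
\item[(CON):] Every cluster induces a connected subgraph.
\item[(DIAM):] Any $u,v$ in the same cluster have $d(u,v)\le\Delta$, with distance measured in $G$.
\item[(SCAT):] Every shortest path of length at most $\Delta/\sigma$ meets at most $\tau$ clusters.
\end{description}
The graph is {\em $(\sigma,\tau)$-scatterable} if it has such a partition for every $\Delta$.
\end{definition}

\begin{example}
Divide the unit grid into squares of $R\times R$ vertices. A shortest path of length at most $R$ crosses at most one horizontal and one vertical boundary, each at most once. The partition is therefore $(2,3,2R)$-scattering.
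\end{example}

For a general planar graph, the chopping procedure of Klein, Plotkin and Rao~\cite{KPR} (KPR) achieves (DIAM) and (SCAT) with constant parameters if clusters may be disconnected~\cite{Fil}. Splitting these clusters into their components restores (CON). However, a shortest path that runs along a cut may now visit many components. The conjecture says that this can always be avoided.

\begin{conjecture}[Filtser~\cite{Fil}]
\label{conj}
For every $r$ there are constants $\sigma,\tau$ such that every $K_r$-minor-free graph is $(\sigma,\tau)$-scatterable.
\end{conjecture}

To our knowledge, this was open both for planar graphs and for graphs of treewidth three.

\subsection{Refuting the Conjecture: Our Results}
Call a partition {\em admissible} if it satisfies (CON), and (DIAM) with $\Delta=1$. Call a graph {\em $k$-tangled} if, for every admissible partition, some shortest path of length at most $1$ meets at least $k$ clusters. The vertices of such a path can be covered by $\lfloor\sigma\rfloor+1$ subpaths of length at most $1/\sigma$. Hence a $k$-tangled graph can be $(\sigma,\tau)$-scatterable only if
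\[
\sigma\tau\ge k/2 .
\]

\paragraph{Bounded Treewidth.} Our simplest construction already refutes Conjecture~\ref{conj}, with $r=6$.

\begin{theorem}[Proved in Section~\ref{sec:four}]
\label{thm:four}
For every integer $k\ge2$, there is a $k$-tangled graph of treewidth at most four with $2^{O(k^2)}$ vertices.
\end{theorem}

Every graph is $(O(\log n),O(\log n))$-scatterable~\cite{Fil}. The best possible value of $\sigma\tau$ for treewidth four is therefore $\log^{\Theta(1)}n$, as it is for arbitrary graphs.

\paragraph{Planar Graphs.} The graphs of Theorem~\ref{thm:four} have many tied shortest paths. Applications can usually perturb the lengths, so one might hope to save the conjecture by assuming that there are no ties. Our main result rules this out, even in the plane.

\begin{theorem}[Proved in Section~\ref{sec:planar}]
\label{thm:planar}
For every integer $k\ge2$, there is a $k$-tangled planar graph with $2^{2^{O(k)}}$ vertices in which any two vertices are joined by a unique shortest path.
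\end{theorem}

\paragraph{The Treewidth Threshold.} Graphs of treewidth two are scatterable with constant parameters~\cite{HL}. We finally show that this does not extend to treewidth three.

\begin{theorem}[Proved in Section~\ref{sec:three}]
\label{thm:three}
For every integer $k\ge2$, there is a $k$-tangled planar graph of treewidth at most three with $2^{2^{O(k)}}$ vertices.
\end{theorem}

Thus Conjecture~\ref{conj} holds exactly for $r\le4$. Table~\ref{tab} collects the bounds. All our edge lengths are rational, and a scattering partition of a subdivision restricts to one of the original graph. By scaling and subdividing, the conjecture also fails for {\em unweighted} planar graphs of treewidth three.

\begin{table}[htbp]
\centering
\begin{tabular}{@{}lcl@{}}
\toprule
Graph class & Bound on $\sigma\tau$ & Source\\
\midrule
Treewidth two & $O(1)$ & \cite{HL}\\
Planar, treewidth three & $\Omega(\log\log n)$ & Theorem~\ref{thm:three}\\
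Planar, unique shortest paths & $\Omega(\log\log n)$ & Theorem~\ref{thm:planar}\\
Treewidth four & $\Omega(\sqrt{\log n})$ & Theorem~\ref{thm:four}\\
All graphs & $O(\log^2n)$ & \cite{Fil}\\
\bottomrule
\end{tabular}
\caption{Worst-case parameters of scattering partitions.}
\label{tab}
\end{table}

\paragraph{Techniques.} Our constructions resemble two ideas in the work of Munagala and Sankar~\cite{MS} on individually fair decompositions. The first is their obstruction for KPR, a {\em double fan}. This is a row of vertices, each joined to two poles by paths of the same length, so that distance from a pole cannot tell the row vertices apart. The second is their way of forcing separation, which is to {\em sandwich} a region between two nearby cuts and then repeat in a new direction. We nest double fans so that similar sandwiches are formed by a cluster of the given partition.

Suppose both poles of a fan lie in a cluster $C$. If some row vertex is outside $C$, a shortest path between the poles picks up a new cluster, which $C$ traps inside the fan. We call this a failure. Otherwise, each gap in the row has both ends in $C$, and we place in it a fan that points in the next direction.

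With equal gaps the fans would shrink geometrically, and $C$ could contain all of them. We instead make the first gap large and rotate through three directions in $\ell_\infty^3$. The fans in successive first gaps then drift along $(1,1,1)$, so (DIAM) forces a failure. We move to the next gap, where the drift resumes at a smaller scale and forces another failure. The geometry lets us collect all these failures on just three shortest paths.

\subsection{Related Work}

\paragraph{Low Diameter Decomposition.} Randomized decompositions of minor-free graphs go back to~\cite{KPR}, and Conroy and Filtser~\cite{CF} obtained the optimal padding parameter $O(\log r)$. The work in~\cite{MS} adds lower bounds on separation probabilities and studies their trade-off with connectivity. It does not consider scattering, and our proofs use none of its theorems.

\paragraph{Sparse Partitions.} In a sparse partition~\cite{JLNRS}, every small ball meets few clusters. Filtser~\cite{Fil} showed that, with connected clusters, constant parameters are impossible even for trees. Our Lemma~\ref{lem:seed} adapts his descent in a tree of large degree. That lower bound says nothing about paths: the same paper constructs scattering partitions with constant parameters for trees, cactus graphs and graphs of bounded pathwidth. Hershkowitz and Li~\cite{HL} handled series-parallel graphs by perturbing the KPR cuts.

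\paragraph{Shortcut Partitions.} Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite{CCLMST1,CCLMST2} relaxed (SCAT), asking only that nearby vertices be joined by {\em some} path of small length that meets few clusters. They constructed such partitions for planar and minor-free graphs, and so solved Steiner point removal for these classes. Our results show that this relaxation cannot be removed.

\section{Monotone Paths and Seeds}
\label{sec:tools}
We first present two tools that all the constructions share. The {\em colors} are the residues modulo $3$, and they index the standard basis $e_0,e_1,e_2$ of $\mathbb R^3$. We write $\|\cdot\|$ for the $\ell_\infty$ norm. For a color $a$, define the open cone
\[
K_a=\{v\in\mathbb R^3 : v_a>|v_{a+1}| \text{ and } v_a>|v_{a+2}|\}.
\]
We will give each vertex $u$ a position $x(u)\in\mathbb R^3$, and each edge $uv$ the length $\|x(u)-x(v)\|$. A walk $u_0,\dots,u_t$ is {\em $a$-monotone} if $x(u_i)-x(u_{i-1})\in K_a$ for all $i$.

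\begin{lemma}
\label{lem:mono}
We have $d(u,v)\ge\|x(u)-x(v)\|$ for all $u,v$. Every $a$-monotone walk is a shortest path.
\end{lemma}
\begin{proof}
The first statement is the triangle inequality. Each step of an $a$-monotone walk increases coordinate $a$ by exactly its length. So the walk has length $x(u_t)_a-x(u_0)_a\le d(u_0,u_t)$.
\end{proof}

The second tool lets us assume that a prescribed set of nearby vertices lies in one cluster.

\begin{lemma}[Seeding]
\label{lem:seed}
Let $H$ be a connected graph with a vertex $o$, and let $U$ be a set of other vertices, each within distance $1/k$ of $o$. Suppose that, for every admissible partition of $H$ with $U\cup\{o\}$ in one cluster, some shortest path of length at most $1$ meets at least $k$ clusters. Then there is a $k$-tangled graph $G$ with at most $(|U|+1)^k|V(H)|$ vertices and the same treewidth as $H$. If $H$ is planar, so is $G$. If $H$ has unique shortest paths, so does $G$.
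\end{lemma}
\begin{proof}
Start with one copy of $H$, of generation $1$. For every copy of generation less than $k$ and every vertex $u$ of $U$ in it, attach a copy of the next generation by identifying its vertex $o$ with $u$. Gluing at cut vertices preserves treewidth, planarity and uniqueness of shortest paths. A simple path between two vertices of a copy stays in that copy. Hence distances within copies are unchanged, and an admissible partition of $G$ restricts to an admissible partition of every copy.

If some copy has $U\cup\{o\}$ in one cluster, we are done. Otherwise, let $u_0$ be the vertex $o$ of the first copy. For $i=1,\dots,k$, choose a vertex $u_i$ of $U$ in the copy rooted at $u_{i-1}$ that is outside the cluster of $u_{i-1}$. For $i<j$, every path from $u_i$ to $u_j$ contains $u_{i+1}$, so by (CON) the clusters of $u_i$ and $u_j$ differ. A shortest path from $u_0$ to $u_k$ contains every $u_i$ and has length at most $1$.
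\end{proof}

\section{Lower Bound for Treewidth Four}
\label{sec:four}
We now prove Theorem~\ref{thm:four} via Algorithm~\ref{alg:expand}. A {\em cell} consists of a color $a$, an integer {\em charge} $j\ge0$, three vertices $p_0,p_1,p_2$ called {\em ports}, and a vertex $z$ called the {\em target}. The ports and the target form its {\em boundary}. Its {\em scale} is $s_j=64^{-j-1}/k$.

The root cell has color $0$ and charge $0$. Its target $o$ is at the origin, and its port $p_b$ is at $-e_b/k$ and is joined to $o$, for each color $b$. Let $H$ be the graph obtained by running Algorithm~\ref{alg:expand} on the root. We call a cell {\em expanded} if it passes the test in the first line.

\begin{algorithm}[htbp]
\caption{Nested double fans}
\label{alg:expand}
\begin{algorithmic}[1]
\item[\textbf{Input:}] A cell with color $a$, charge $j$, ports $p_0,p_1,p_2$ and target $z$.
\IF{$j<3k$ and the coordinates of $x(z)$ sum to at most $3$}
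\FOR{$l=1,\dots,3k$}
\STATE Create a {\em row vertex} $y_l$ at $x(z)+s_j\big(-3e_a+(3-2^{1-l})e_{a+1}+2e_{a+2}\big)$.
\STATE Add the edges $p_ay_l$ and $y_lz$.
\STATE Form the $l$-th {\em child}, with color $a+1$, charge $j+l-1$ and target $y_l$. It has the same ports, except that $y_{l-1}$ replaces $p_{a+1}$ if $l\ge2$.
\STATE Recurse on this child.
\ENDFOR
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:size4}
The graph $H$ has $2^{O(k^2)}$ vertices and treewidth at most four.
\end{lemma}
\begin{proof}
From a cell to a child, the coordinate sum of the target grows by at least $s_j\ge s_{3k}$. So expanded cells have depth at most $3/s_{3k}=2^{O(k)}$. On the way from the root to an expanded cell, fewer than $3k$ of the indices $l$ differ from $1$. The cell is determined by its depth and by the positions and values of these indices. This gives the size bound.

For the tree decomposition, start with the boundary of the root as a bag. For an expanded cell, put $y_0=p_{a+1}$ and form a path of bags $\{p_a,p_{a+2},z,y_{l-1},y_l\}$ for $l=1,\dots,3k$. The first bag contains the boundary of the cell, and we attach it to an existing bag containing that boundary. The $l$-th bag contains the boundary of the $l$-th child, so the construction can continue.
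\end{proof}

\begin{lemma}
\label{lem:cone4}
In an expanded cell of color $a$, every path $p_a,y_l,z$ is $a$-monotone.
\end{lemma}
\begin{proof}
That $x(z)-x(y_l)\in K_a$ is immediate. For the other edge, let $\Gamma$ be the first cell on the way from the root that has $p_a$ as its port of color $a$. Let $z'$ be its target and $s$ its scale. Then $x(z')-x(p_a)=\rho e_a$ with $\rho\ge32s$. Indeed, $\rho=64s$ if $\Gamma$ is the root. If $\Gamma$ is the $i$-th child of a cell of charge $j$, then $i\ge2$ and $\rho=2^{1-i}s_j=32^{i-1}s$.

The vector $x(y_l)-x(z')$ is a sum of steps, each from the target of a cell to one of its row vertices. Group the steps by the charge $j$ of the cell. Within a group, every step but the last goes to the first row vertex. These steps equal $s_j(-3e_b+2e_{b+1}+2e_{b+2})$ for consecutive colors $b$, and three in a row sum to $s_j(1,1,1)$. After removing such triples, at most three steps of the group remain, each of norm $3s_j$. Summing over the groups,
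\[
x(y_l)-x(p_a)=\rho e_a+t\,(1,1,1)+v,\qquad t\ge0,\quad \|v\|\le 9s\cdot\tfrac{64}{63}\le10s .
\]
Coordinate $a$ is at least $t+22s$, and the other two have absolute value at most $t+10s$.
\end{proof}

Let $U$ consist of the ports and the row vertices of the root. These $3k+3$ vertices are within distance $1/k$ of $o$. With Lemmas~\ref{lem:seed} and~\ref{lem:size4}, the next lemma gives Theorem~\ref{thm:four}.

\begin{lemma}
If an admissible partition of $H$ has a cluster $C\supseteq U\cup\{o\}$, then some shortest path of length at most $1$ meets at least $k$ clusters.
\end{lemma}
\begin{proof}
We examine a sequence of cells, starting with the first child of the root, and stop after $3k$ {\em failures}. We maintain three invariants:
\begin{itemize}
\item The boundary of the current cell lies in $C$.
\item Its charge equals the number of failures so far.
\item For each color $b$, we have a $b$-monotone path $Q_b$ from port $b$ of the root to port $b$ of the current cell.
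\end{itemize}
These hold initially, with trivial paths. The current target $z$ lies in $C$, so $\|x(z)\|\le1$ by Lemma~\ref{lem:mono}. Hence the current cell is expanded. Let $a$ be its color.

If all its row vertices lie in $C$, we move to its first child, which has the same ports and charge. Otherwise the cell {\em fails}, and we choose a row vertex $y\notin C$ as its {\em witness}. We extend $Q_a$ through $y$ to $z$, which keeps it monotone by Lemma~\ref{lem:cone4}. Unless this was failure number $3k$, we move to the next sibling. That sibling has $z$ as its port of color $a$, the same two other ports, and charge larger by one. Its target lies in $C$, since the whole row of the parent does. So the invariants are maintained. There are finitely many cells, and therefore we reach $3k$ failures.

Let the {\em interior} of a cell be the set of row vertices of the cell and its descendants. By construction, an edge leaving the interior ends on the boundary. The boundary of a failed cell lies in $C$, so by (CON) the cluster of its witness is contained in its interior. No failed cell is an ancestor of another, so these interiors are disjoint. The $3k$ witnesses thus lie in distinct clusters, and some $Q_a$ contains at least $k$ of them. It is a shortest path with both ends in $C$, so its length is at most $1$.
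\end{proof}

\section{Lower Bound for Planar Graphs}
\label{sec:planar}
We now prove Theorem~\ref{thm:planar}. The construction changes in two ways. To obtain planarity, the three paths advance with the nested fans instead of waiting at their ports. To remove ties, the routes through a fan end at different vertices, so that the edges of each color form a forest.

\subsection{The Graph}
Let $m=3k+1$ and $N=m^{3k}$. We use words over the letters $1,\dots,N$. The empty word is $\emptyset$, the length of $w$ is $|w|$, and $w^-$ is $w$ without its last letter. The letters are divided into {\em blocks} $B_h=\{i:\lceil i/m\rceil=h\}$ for $1\le h\le N/m$.

Define integers $q(\gamma)$ by
\[
q(\emptyset)=10k,\qquad q(\gamma1)=q(\gamma)+1,\qquad q(\gamma l)=5Nq(\gamma)(q(\gamma)+1)\quad\text{for } l\ge2 .
\]
Put $s(\gamma)=1/q(\gamma)$ and $\delta(\gamma)=1/\big(Nq(\gamma)(q(\gamma)+1)\big)$. Both decrease when a letter is appended, and
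\begin{equation}
\label{eq:scales}
s(\gamma1)=s(\gamma)-N\delta(\gamma),\qquad s(\gamma l)=\delta(\gamma)/5\le s(\gamma1)\quad\text{for } l\ge2 .
\end{equation}
Let $T(\gamma)$ be the sum of $s(\gamma')$ over the proper prefixes $\gamma'$ of $\gamma$, including $\emptyset$. A word $\gamma$ is {\em live} if it starts with $1$, has at most $6k$ letters other than $1$, and satisfies $T(\gamma)\le12$. Nonempty prefixes of live words are live.

\begin{definition}
\label{def:H}
The vertices of $H$ are the words obtained by appending at most three letters to a live word. For each word $w$ obtained by appending at most two letters to a live word, $H$ contains the path
\[
S(w):\qquad p(w),\ wN,\ \dots,\ w2,\ w1,\ w,
\]
called the {\em strand} of $w$. If $|w|\le2$, the vertex $p(w)$ is omitted. Otherwise, write $w=u\,l\,i$ with letters $l,i$, and set
\[
p(u\,l\,i)=\begin{cases}u&\text{if } l=1,\\ u\,(l-1)\,\lceil i/m\rceil&\text{if } l\ge2.\end{cases}
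\]
There are no other edges. The subpath $wN,\dots,w1$ is the {\em row} of $w$.
\end{definition}

Here $u$ is live, so $p(w)$ is a vertex. Let $o$ be the one-letter word $1$. Every other vertex $w$ lies on $S(w^-)$, so $H$ is connected. Each edge belongs to exactly one strand. For the analysis, we direct $S(w)$ towards $w$ and give its edges the color $|w| \bmod 3$. Only $S(w)$ and $S(w^-)$ have an edge entering $w$. Hence {\em each vertex has at most one incoming edge of each color}.

\begin{lemma}
\label{lem:size}
The graph $H$ has $2^{2^{O(k)}}$ vertices.
\end{lemma}
\begin{proof}
Read a live word from left to right. Appending $1$ to $\gamma$ multiplies $q$ by $1+s(\gamma)$, so a run of $1$'s multiplies it by at most $e^{12}$. Each of the at most $6k$ other letters replaces $q$ by at most $10Nq^2$. As $\log N=O(k\log k)$, all prefixes have $q\le Q$ for some $Q=2^{2^{O(k)}}$. Each proper prefix contributes at least $1/Q$ to $T$, so the word has length at most $12Q$. There are therefore at most $12Q(12QN+1)^{6k}$ live words, and each gives at most $(N+1)^3$ vertices.
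\end{proof}

For a vertex $\kappa$ with $|\kappa|\ge2$, define its {\em interior} and its {\em boundary} by
\[
I(\kappa)=\{\kappa u\in V(H):|u|\ge2\},\qquad
\partial\kappa=\{\kappa\}\cup\{\kappa i,\ p(\kappa i):1\le i\le N\}.
\]

\begin{lemma}
\label{lem:boundary}
Every edge leaving $I(\kappa)$ ends in $\partial\kappa$.
\end{lemma}
\begin{proof}
If $S(w)$ meets $I(\kappa)$, then $\kappa$ is a proper prefix of $w$. This is clear if the common vertex is $w$ or lies in its row. For $w=uli$, the remaining vertex $p(w)$ extends $u$ by at most two letters, so $p(w)\in I(\kappa)$ forces $\kappa$ to be a prefix of $u$.

Now let $\kappa$ be a proper prefix of $w$. Every vertex of $S(w)$ then has $\kappa$ as a prefix, except for $p(w)$ when $w=\kappa i$. All these vertices lie in $I(\kappa)\cup\partial\kappa$.
\end{proof}

\begin{lemma}[Proved in Appendix~\ref{app:planar}]
\label{lem:planar}
The graph $H$ is planar.
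\end{lemma}

\subsection{The Edge Lengths}
We first assign a point $X(w)$ to the row of each word $w$. Let $\theta$ be half the minimum of $s(w)$ over the vertices of $H$. Set $X(\emptyset)=0$. For $w=\gamma l$ and $a=|w|\bmod3$, set
\begin{equation}
\label{eq:step}
X(w)=X(\gamma)-2s(\gamma)\,e_a+\big(s(\gamma)+(l-1)\delta(\gamma)\big)e_{a+1}+\big(2s(\gamma)-\theta\big)e_{a+2}.
\end{equation}
Since $N\delta(\gamma)<s(\gamma)$, this step has norm $2s(\gamma)$. Its coordinates sum to at least $s(\gamma)/2$. The coordinates of $X(\gamma)$ therefore sum to at least $T(\gamma)/2$, which gives
\begin{equation}
\label{eq:drift}
\|X(\gamma)\|\le2\quad\Longrightarrow\quad T(\gamma)\le12 .
\end{equation}

\begin{lemma}[Proved in Appendix~\ref{app:cones}]
\label{lem:cones}
Let $S(w)$ be a strand of color $a$. Then $X(w^-)-X(w)\in K_a$. If $|w|\ge3$, then also $X(w)-X(p(w)^-)\in K_a$.
\end{lemma}

We next spread out each row. For a small rational $\eta>0$, place the vertex $\gamma i$ at
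\[
x(\gamma i)=X(\gamma)-i\eta\,e_{|\gamma|}.
\]
On a strand $S(w)$ of color $a$, each step within the row is $\eta e_a\in K_a$. As $\eta\to0$, the other steps tend to the vectors in Lemma~\ref{lem:cones}. The cones are open, so for small $\eta$ every strand of color $a$ is $a$-monotone.

Let $U$ be the set of vertices of length two or three. Each is reached from $o$ by row edges and at most two edges of the form $\{w,w1\}$. The latter have length at most $2/(10k)$ in the limit. We fix $\eta\le1/(N+1)$ small enough that the strands are monotone and that all of $U$ is at distance less than $1/k$ from $o$.

\begin{lemma}
\label{lem:unique}
A directed path whose edges all have the same color is the unique shortest path between its ends.
\end{lemma}
\begin{proof}
Let the path have color $a$ and run from $u$ to $v$. By Lemma~\ref{lem:mono} it is a shortest path, and $d(u,v)=x(v)_a-x(u)_a$. So every step of any shortest path from $u$ to $v$ increases coordinate $a$ by its full length. Only edges of color $a$, traversed forwards, do this. Each vertex has at most one incoming edge of color $a$, so the path is determined by tracing back from $v$.
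\end{proof}

Finally, number the edges and add $\zeta2^{-j}$ to the length of the $j$-th edge, for a small rational $\zeta>0$. If $\zeta$ is small enough, this breaks all ties between simple paths and preserves all strict inequalities. All shortest paths are now unique. Lemma~\ref{lem:unique}, the bound on the distances to $U$, and the inequality $d(u,v)\ge\|x(u)-x(v)\|$ remain true.

\subsection{Proof of Theorem~\ref{thm:planar}}
The main step is the following lemma.

\begin{lemma}
\label{lem:descent}
Consider a partition of $H$ into connected clusters. Suppose that a cluster $C$ contains $U\cup\{o\}$, and that $T(w^-)\le12$ for all $w\in C$. Then some directed path of a single color has both ends in $C$ and meets at least $k$ clusters.
\end{lemma}

To deduce the theorem, take an admissible partition of $H$ with a cluster $C\supseteq U\cup\{o\}$. Every $w\in C$ satisfies $\|X(w^-)\|\le d(o,w)+(N+1)\eta\le2$, so $T(w^-)\le12$ by~\eqref{eq:drift}. The path given by Lemma~\ref{lem:descent} is a shortest path by Lemma~\ref{lem:unique}. Its ends lie in $C$, so its length is at most $1$. Since $|U|=N+N^2$, Lemmas~\ref{lem:seed}, \ref{lem:size} and~\ref{lem:planar} give Theorem~\ref{thm:planar}.

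\subsection{Proof of Lemma~\ref{lem:descent}}
Call $w$ {\em full} if its strand exists and all vertices of the strand lie in $C$. We search for the path using Algorithm~\ref{alg:descent}.

\begin{algorithm}[htbp]
\caption{Descent through the planar graph}
\label{alg:descent}
\begin{algorithmic}[1]
\item[\textbf{Input:}] The graph $H$ and the cluster $C$.
\STATE Set $\gamma_0\gets o$ and $A_0\gets B_1$.
\FOR{rounds $t=0,1,2,\dots$}
\STATE Call $l\in A_t$ {\em usable} if $l=1$ or $l-1\in A_t$. Set $h\gets1$.
\FOR{each usable $l$, in increasing order}
\IF{$\gamma_t\,l\,i$ is full for every $i\in B_h$}
\STATE Set $\gamma_{t+1}\gets\gamma_t\,l$ and $A_{t+1}\gets B_h$, and go to the next round.
\ENDIF
\STATE Choose $i\in B_h$ such that $\gamma_t\,l\,i$ is not full.
\STATE Record a {\em failure}, with word $\gamma_t\,l$ and strand $S(\gamma_t\,l\,i)$. Set $h\gets i$.
\STATE Stop if the total number of failures, over all rounds, is $3k$.
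\ENDFOR
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{claim}
\label{clm:inv}
At the start of round $t$, the word $\gamma_t$ is live and lies in $C$, and $\gamma_tl$ is full for every $l\in A_t$. The algorithm stops with $3k$ failures.
\end{claim}
\begin{proof}
The statement holds for $t=0$ because $U\cup\{o\}\subseteq C$. Suppose it holds for $t$. As $\gamma_t$ is live, all strands $S(\gamma_tli)$ exist. There are at least $m-1=3k$ usable letters, so the round cannot run out of them. At the $j$-th usable letter, with $j\le3k$, we have $h\le m^{j-1}\le N/m$, so $B_h$ is defined.

Suppose the round ends by defining $\gamma_{t+1}$. This word is full, so it lies in $C$. The words $\gamma_{t+1}i$ with $i\in A_{t+1}$ are full by the test, and so $T(\gamma_{t+1})\le12$ by hypothesis. The letter appended in a round is $1$ unless that round or the previous one had a failure. Hence $\gamma_{t+1}$ has at most $6k$ letters other than $1$, and it is live. There are finitely many live words, so the algorithm stops.
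\end{proof}

The next claim is a sandwich argument.

\begin{claim}
\label{clm:distinct}
We can choose one vertex on each failed strand so that the $3k$ chosen vertices lie in distinct clusters.
\end{claim}
\begin{proof}
Consider a failure with word $\kappa=\gamma_tl$. We first show that $\partial\kappa\subseteq C$. The vertices $\kappa$ and $\kappa i$ lie on $S(\kappa)$, and $\kappa$ is full. If $l=1$, then $p(\kappa i)=\gamma_t\in C$. Otherwise $p(\kappa i)$ lies on the strand of $\gamma_t(l-1)$, and this word is full because $l$ is usable.

The failed strand has a vertex outside $C$. Its ends lie in $\partial\kappa$, so this vertex is in its row, and hence in $I(\kappa)$. The cluster of this vertex is connected and avoids $\partial\kappa$. By Lemma~\ref{lem:boundary}, it is contained in $I(\kappa)$.

A later failed word either has the form $\gamma_tl'$ with $l'>l$, or extends a word of this form. So no failed word is a prefix of another, and their interiors are disjoint.
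\end{proof}

\begin{claim}
\label{clm:path}
The failed strands of round $t$ lie on a directed path of color $|\gamma_t|+2$ that starts at $\gamma_t$. If $\gamma_{t+3}$ is defined, this path can be taken to end at $\gamma_{t+3}$.
\end{claim}
\begin{proof}
All strands $S(\gamma_tli)$ have color $|\gamma_t|+2$. For $l=1$ they start at $\gamma_t$. For $l\ge2$ and $i\in B_h$, the strand $S(\gamma_tli)$ starts where $S(\gamma_t(l-1)h)$ ends. So we can start at $\gamma_t$, follow $S(\gamma_tl1)$ for each $l$ smaller than the first usable letter, and then follow the failed strands in order.

If the round defines $\gamma_{t+1}$, this brings us to the common start of the strands $S(\gamma_{t+1}i)$ with $i\in A_{t+1}$. If $\gamma_{t+3}$ is defined, then $S(\gamma_{t+2})$ is one of these strands, and $\gamma_{t+3}$ lies in its row. We follow it up to that vertex.
\end{proof}

Some residue class of rounds modulo $3$ accounts for at least $k$ failures. Since $|\gamma_{t+3}|=|\gamma_t|+3$, the paths of Claim~\ref{clm:path} for these rounds have the same color and can be concatenated. The result is monotone, so it is a path. We stop it at the end of its last failed strand. It starts in $C$ by Claim~\ref{clm:inv}, and it ends on the boundary of a failed word, which also lies in $C$. By Claim~\ref{clm:distinct}, it meets at least $k$ clusters. This proves Lemma~\ref{lem:descent}.

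\section{Lower Bound for Treewidth Three}
\label{sec:three}
We now prove Theorem~\ref{thm:three}. In the graph $H$ of Definition~\ref{def:H}, contract the row of each word $w$ to a single vertex $[w]$, and rename $o$ as $[\emptyset]$. Thus each vertex $u$ of $H$ becomes $[u^-]$. The resulting graph $H'$ is planar. Place $[w]$ at $X(w)$, and define the edge lengths as in Section~\ref{sec:tools}.

\begin{lemma}
The graph $H'$ has treewidth at most three.
\end{lemma}
\begin{proof}
We drop the brackets. Define $P(\gamma l)=\gamma(l-1)$ for $l\ge2$, and $P(\gamma1)=\gamma^-$. Then $p(w)^-=P(w^-)$, so the edges of $H'$ join each $w$ to $w^-$ and to $P(w^-)$. Let
\[
D(w)=\{w^-,\,P(w^-),\,P(w)\},
\]
omitting undefined entries, and add edges so that each $w$ is adjacent to all of $D(w)$. Order the words by length and then lexicographically. The earlier neighbors of $w$ are exactly $D(w)$.

We check that $D(w)$ is a clique for $w=\gamma l$. The vertices $\gamma$ and $P(\gamma)$ are adjacent, since $P(\gamma)\in D(\gamma)$. If $l\ge2$, both lie in $D(P(w))$. If $l=1$, then $P(w)=\gamma^-$ is adjacent to $\gamma$. It is also adjacent to $P(\gamma)$, which arises from $\gamma^-$ by appending or deleting one letter. The enlarged graph is therefore chordal, with cliques of size at most four.
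\end{proof}

Let $U'$ be the image of $U$. Its vertices are within distance $4/(10k)$ of $[\emptyset]$. Take an admissible partition of $H'$ with $U'\cup\{[\emptyset]\}$ in one cluster. Undoing the contractions gives a partition of $H$ into connected clusters, with a cluster $C\supseteq U\cup\{o\}$. Every $w\in C$ has $\|X(w^-)\|\le1$, so by~\eqref{eq:drift} Lemma~\ref{lem:descent} applies.

By Lemma~\ref{lem:cones}, the image of the resulting path in $H'$ is monotone, and hence a shortest path. It meets at least $k$ clusters. Its ends lie in the same cluster, so its length is at most $1$. Lemma~\ref{lem:seed} now gives Theorem~\ref{thm:three}.

\section{Conclusion}
Our results settle Conjecture~\ref{conj}, but they do not determine the optimal parameters. For planar graphs, the best value of $\sigma\tau$ lies between $\Omega(\log\log n)$ and $O(\log^2n)$. Our planar construction squares its scale at each failure, while the construction of treewidth four loses only a constant factor. It would be interesting to know whether planarity forces this difference.

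Our examples of bounded treewidth use ties between shortest paths, and we prove no constant bound on the treewidth of the examples without ties. We leave open whether bounded treewidth and unique shortest paths together guarantee scattering partitions with constant parameters.

\appendix

\section{Planarity: Proof of Lemma~\ref{lem:planar}}
\label{app:planar}
Fix a large $L$. It suffices to draw the supergraph of $H$ that has a strand $S(w)$ for every word $w$ that starts with $1$ and has length at most $L$. We also add one new vertex, which serves as $p(w)$ for all $w$ of length two.

Let $H_\kappa$ be the union of the strands $S(w)$ for which $\kappa$ is a proper prefix of $w$. We prove the following statement by downward induction on $|\kappa|$. Suppose that
\[
p(\kappa N),\ \dots,\ p(\kappa1),\ \kappa,\ \kappa1,\ \dots,\ \kappa N
\]
lie in this cyclic order on the boundary of a closed disc. (Equal vertices among the $p(\kappa i)$ are consecutive, and occupy one point.) Then $H_\kappa$ can be drawn in the disc without crossings, meeting the boundary only at these points.

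If $|\kappa|\ge L$, there is nothing to draw. Otherwise, draw each strand $S(\kappa l)$ as a chord from $p(\kappa l)$ to $\kappa l$. By the cyclic order, the chords can be drawn disjoint except for shared starting points. They divide the disc into smaller discs, and we assign one to each $H_{\kappa l}$.

\begin{itemize}
\item For $l\ge2$, take the disc between chords $l-1$ and $l$. Going forwards along chord $l-1$ and backwards along chord $l$, we meet
\[
\kappa(l-1)N,\ \dots,\ \kappa(l-1)1,\ \kappa l,\ \kappa l1,\ \dots,\ \kappa lN
\]
in this order. Since $p(\kappa li)=\kappa(l-1)\lceil i/m\rceil$ and $\lceil i/m\rceil$ is nondecreasing in $i$, this gives the order required for $\kappa l$.

\item For $l=1$, take the disc bounded by the first chord and the arc through $\kappa$. Its boundary contains $\kappa,\kappa1,\kappa11,\dots,\kappa1N$ in this order. Since $p(\kappa1i)=\kappa$ for all $i$, this is the order required for $\kappa1$.
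\end{itemize}

By induction, each $H_{\kappa l}$ can be drawn in its disc. Its remaining vertices extend $\kappa l$ by at least two letters, so they lie on no chord and in no other $H_{\kappa l'}$. This proves the statement.

Apply the statement to $\kappa=o$. The only strand not yet drawn is $S(o)=oN,\dots,o1,o$, and we draw it along the boundary of the disc. \qed

\section{Monotonicity of Strands: Proof of Lemma~\ref{lem:cones}}
\label{app:cones}
Let $b=a+1$ and $c=a+2$. For $w=\gamma l$, equation~\eqref{eq:step} shows that coordinate $a$ of $X(\gamma)-X(w)$ is $2s(\gamma)$. The other two coordinates have absolute values $s(\gamma)+(l-1)\delta(\gamma)$ and $2s(\gamma)-\theta$, and both are smaller. This proves the first statement.

For the second, write $w=uli$ and $v=X(w)-X(p(w)^-)$. There are two cases.

\paragraph{Case 1: $l\ge2$.} Here $p(w)^-=u(l-1)$. Since $|ul|+1=|w|$, equation~\eqref{eq:step} gives
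\[
X(ul)-X(u(l-1))=\delta(u)e_a .
\]
By~\eqref{eq:scales}, the step $X(w)-X(ul)$ has norm $2s(ul)=\frac25\delta(u)$. So $v_a\ge\frac35\delta(u)$, while $|v_b|$ and $|v_c|$ are at most $\frac25\delta(u)$. Hence $v\in K_a$.

\paragraph{Case 2: $l=1$.} Here $p(w)^-=u^-$, and $v$ is the sum of the three steps
\[
u^-\ \to\ u\ \to\ u1\ \to\ w .
\]
In~\eqref{eq:step}, these steps use the colors $b$, $c$ and $a$ respectively. Let $s_1=s(u^-)$, $s_2=s(u)$ and $s_3=s(u1)$, so that $s_1>s_2>s_3>\theta$. Let $j$ be the last letter of $u$, and put $\epsilon_1=(j-1)\delta(u^-)$ and $\epsilon_3=(i-1)\delta(u1)$. By~\eqref{eq:scales},
\[
0\le\epsilon_1<N\delta(u^-)\le s_1-s_2,\qquad 0\le\epsilon_3<N\delta(u)=s_2-s_3 .
\]
Adding the three steps gives
\begin{align*}
v_a&=2s_1+s_2-2s_3-\theta,\\
v_b&=-2s_1+2s_2+s_3+\epsilon_3-\theta,\\
v_c&=s_1-2s_2+2s_3+\epsilon_1-\theta .
\end{align*}
Therefore
\begin{align*}
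v_a-v_b&=4(s_1-s_2)+3(s_2-s_3)-\epsilon_3>0, & v_a+v_b&=3s_2-s_3+\epsilon_3-2\theta>0,\\
v_a-v_c&=(s_1-s_2-\epsilon_1)+4(s_2-s_3)>0, & v_a+v_c&=3s_1-s_2+\epsilon_1-2\theta>0 .
\end{align*}
These four inequalities say that $v\in K_a$. \qed

\end{document}
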